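# The learning coefficient of deep nonlinear neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading order in the width and at every depth, the real log canonical threshold (learning coefficient) of a fully connected network with an analytic activation and comparable widths, for any target computed by a much narrower network. The answer is a shortest path problem whose edge lengths are the learning coefficients of deep *linear* subnetworks, discounted geometrically. The activation enters only through the degree of its first nonlinear Taylor term. For tanh networks of large constant width without biases, the formula gives the local learning coefficient at the origin exactly. The proof uses jet schemes and the summation formula for multiplier ideals.

## 1. Introduction

In this paper we measure the set of weights for which a deep nonlinear network nearly computes a given function. The volume of this set controls Bayesian learning. We show that it is governed by the geometry of tuples of matrices with zero product.

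### 1.1. Mathematical setting

Fix a depth $N\ge2$ and positive widths $d_0,\dots,d_N$, and put $n=\max d_l$. Let $\sigma:\mathbb R\to\mathbb R$ be real analytic and not affine. The network $f_w:\mathbb R^{d_0}\to\mathbb R^{d_N}$ is defined by
$$h_0=x,\qquad z_l=A_lh_{l-1}+b_l,\qquad h_l=\sigma(z_l),\qquad f_w(x)=z_N,$$
with $\sigma$ applied entrywise. For $b\in\mathbb R$, let $q(b)$ be the least $p\ge2$ with $\sigma^{(p)}(b)\ne0$. We treat two cases.

* **Without biases.** Here $b_l=0$ and $w=(A_l)$. We assume $\sigma(0)=0\ne\sigma'(0)$ and put $q=q(0)$.
* **With biases.** Here $w=(A_l,b_l)$. We assume that $\sigma'$ has no real zero and that $q=\max_bq(b)$ is finite.

For tanh, erf and arctan, $q=3$ in both cases. The logistic function with biases also has $q=3$. GELU and SiLU without biases, and softplus with biases, have $q=2$.

Let $\mu$ be a compactly supported probability measure on $\mathbb R^{d_0}$ with a density, and let the target $f^*$ be computed by the network. For a compact set $W$ of parameters, put
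$$K(w)=\int\|f_w-f^*\|^2\,d\mu,\qquad \lambda(W)=\sup\Big\{s:\int_WK^{-s}\,dw<\infty\Big\}.$$
This is the *learning coefficient*. Its value on small neighbourhoods of a zero $p$ of $K$ is the *local learning coefficient* $\lambda_p$.

### 1.2. The results

For $k<l$, let $C(k,l)$ be the codimension of $\{A_l\cdots A_{k+1}=0\}$. Pepin Lehalleur and Rimányi [PR] give a closed formula for it. Using work of Aoyagi [A24], they also show that it is twice the learning coefficient of the linear network with widths $d_k,\dots,d_l$ at the zero target. Define
$$\Lambda_l=\min\Big\{d_{l-1}d_l,\ \min_{1\le k<l}\Big[\Big(1-\frac1q\Big)C(k-1,l)+\frac1q\Lambda_k\Big]\Big\},\qquad \Lambda=\Lambda_N.\tag{1.1}$$

Theorem 3.2 shows that, at fixed depth,
$$2\lambda(W)=\Lambda+o(n^2)$$
for every target computed by a network of hidden width $o(n)$, with or without biases. Since $\Lambda\ge\frac12\min d_l^2$, this is the leading term whenever the widths are comparable.

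Theorem 3.3 concerns the origin of a network without biases. There the error is $O(n^{3/2})$. If $q\ge3$ and the widths are equal and large, there is no error:
$$2\lambda_0=\Lambda .$$

The shape of (1.1) has a simple explanation. A neuron whose input has size $\varepsilon^\alpha$ is linear up to an error $\varepsilon^{q\alpha}$. A block of such layers can therefore shrink the signal from $\varepsilon^\alpha$ to $\varepsilon^{q\alpha}$ as cheaply as a linear network does, and a new block must then take over. This gives the upper bound. The main work is to show that no coincidences among neurons, and no cancellations between layers, do better.

### 1.3. Deep networks in Bayesian statistics

For regression with Gaussian noise, $K$ is proportional to the Kullback–Leibler divergence. In Watanabe's theory [W09], $\lambda$ replaces half the number of parameters in the asymptotics of the free energy and of the generalization error. Local learning coefficients are now estimated numerically in large networks [LFWMW], with deep linear networks as the benchmark where the true value is known.

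Our results say how far this benchmark carries over. For square matrices of large size $n$ and large depth $N$,
$$\lambda_{\rm linear}\approx\frac{n^2}4\Big(1+\frac1N\Big),\qquad \lambda_{\tanh}\approx\frac{n^2}4\Big(1+\frac{2+\sqrt3}N\Big)$$
(Corollary 3.4). Two features of the linear case in [PR] are lost: $2\lambda$ need not be a codimension, and it depends on the order of the widths (Example 3.6).

### 1.4. Related works

Most work on analytic activations concerns one hidden layer. Watanabe [W01, W26] obtained upper bounds by shrinking the first layer. Aoyagi and Watanabe [AW] found the exact value for one input and one output. Aoyagi's study of Vandermonde matrix-type singularities [A13, A19] gives upper bounds in general and exact values for few hidden units, and Kurumadani [K] gives further local upper bounds. For $N=2$ our upper bound is of this known kind.

For deep networks, Nagayasu and Watanabe [NW] bound the free energy of ReLU networks from above. Graziani [G] treats polynomial networks at parameters where the differential has maximal rank. We know of no earlier determination, even to leading order, for overparametrized deep networks with an activation such as tanh.

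Our use of arcs and Smith normal forms follows Docampo [D] and Treisman [Tr]. The latter applies them to linear networks of depth two and three.

## 2. Linear networks and thresholds

### 2.1. Rank formulas

Stratifying by the ranks of the products $A_i\cdots A_{k+1}$ gives
$$C(k,l)=\min\sum_{i=k+1}^l(\rho_{i-1}-\rho_i)(d_i-\rho_i),\tag{2.1}$$
where $\rho_k=d_k$, $\rho_l=0$ and $0\le\rho_i\le\min(\rho_{i-1},d_i)$. By transposition,
$$C(k,l)=\min\sum_{i=k}^{l-1}(u_{i+1}-u_i)(d_i-u_i),\tag{2.2}$$
where $u_l=d_l$, $u_k=0$ and $0\le u_i\le\min(u_{i+1},d_i)$.

Enlarging the interval $[k,l]$ cannot increase $C$. Neither can decreasing a width, since this intersects a cone with a linear subspace. If all widths equal $n$ and $L=l-k$, then by [PR, §7]
$$C(k,l)=\frac{n^2}2\Big(1+\frac1L\Big)+\frac L2\Big\{\frac nL\Big\}\Big(1-\Big\{\frac nL\Big\}\Big),\tag{2.3}$$
where $\{\cdot\}$ is the fractional part.

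### 2.2. Complex thresholds

We use three results on log canonical thresholds and multiplier ideals $\mathcal J$ over $\mathbb C$. The global threshold $\operatorname{lct}(I)$ is the minimum of the local ones.

* **(T1)** [Mu, ELM] Let $I$ be a nonzero proper polynomial ideal. For all sufficiently divisible $m$, the number $m\operatorname{lct}(I)$ is the codimension of the zero set of $I$ in the space of points with coordinates in $\mathbb C[t]/(t^m)$.
* **(T2)** [DK] The local threshold of an analytic ideal does not increase under restriction to a submanifold through the point.
* **(T3)** [Ta, Theorem 3.2], [JM] On a smooth variety, $\mathcal J((I+\mathfrak b)^c)=\sum_{s+s'=c}\mathcal J(I^s\mathfrak b^{s'})$, where $s,s'\ge0$.

Write $|I|$ for the largest absolute value of a fixed finite set of generators. From now on, $I$ is the ideal generated by the Taylor coefficients of $f_w(x)-f^*(x)$ at $x=0$. Without biases it is a polynomial ideal in $w$.

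**Lemma 2.1.** *Near a zero $p$ of $K$ we have $K\asymp|I|^2$. Moreover, let $\mathfrak b$ be a real ideal such that $\mathcal J(I^s\mathfrak b^{s'})$ is trivial at $p$. Then $|I|^{-s}|\mathfrak b|^{-s'}$ is integrable on a real neighbourhood of $p$. In particular $2\lambda_p\ge\operatorname{lct}_p(I)$.*

*Proof.* Take a log resolution $\pi$ of $I\mathfrak b$ defined over $\mathbb R$. Locally $\pi^*I$ is generated by a monomial $g(y)$. By the identity theorem in $x$, the function $(f_{\pi(y)}(x)-f^*(x))/g(y)$ is analytic for all $x$. Its Taylor coefficients generate the unit ideal, so it is not identically zero in $x$ for any $y$. Hence $(K\circ\pi)/g^2$ is continuous and positive, and the first claim follows from properness.

Triviality of the multiplier ideal says that the pulled back integrand, including the Jacobian, has exponent greater than $-1$ along every divisor meeting $\pi^{-1}(p)$. This gives the real integrability. ∎

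### 2.3. Removing the biases

Replace $b_l$ by the coordinate $a_l=z_l(0)$. This change of variables is triangular, with Jacobian $1$. When the $a_l$ are fixed, $f_w-a_N$ is a network without biases. Each hidden neuron has its own activation $z\mapsto\sigma(a+z)-\sigma(a)$, whose Taylor series has the form
$$cz+c'z^p+(\text{higher terms}),\qquad cc'\ne0,\quad 2\le p\le q.$$
We call such a series an *activation of order at most $q$*.

## 3. A shortest path problem and the main statements

**Definition 3.1.** A *schedule* is a weakly decreasing infinite sequence $\mathbf l=(l_0,l_1,\dots)$ of positive integers with $l_0=N$. Its cost is
$$\Lambda(\mathbf l)=\sum_{j\ge0}\omega_j\,C(l_{j+1}-1,l_j),\qquad \omega_j=(1-q^{-1})q^{-j}.$$

Separating the first term, and using $C(l-1,l)=d_{l-1}d_l$, shows that $\Lambda=\min_{\mathbf l}\Lambda(\mathbf l)$.

Suppose that $f^*$ is computed by a network of depth $N$ with hidden widths at most $\nu$, where $0\le\nu<\min d_l$. Pad it with neurons whose incoming and outgoing weights are zero. If there are biases, give these neurons a bias $b^*$ with $q(b^*)=q$. Call the resulting parameter $w^*$.

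**Theorem 3.2.** *If $n\ge16$ and $w^*$ lies in the interior of $W$, then*
$$\Lambda-\frac{8n^2}{\log_2n}-2Nn^{7/4}\ \le\ 2\lambda(W)\ \le\ \Lambda+Nn(2\nu+1).$$
*The lower bound holds for every target $f^*$ and every compact $W$.*

Let $\Delta$ be the minimum of $C(0,N)$ and of the differences $C(k',l')-C(k,l)$ over strict inclusions $[k',l']\subsetneq[k,l]$ with $k'<l'$. For an integer $D\ge1$, put
$$E_D=2^{D+1}n^{3/2}.$$

**Theorem 3.3.** *Consider a network without biases, with $f^*=0$, and let $D=q^N$. Then*
$$\Lambda-2NE_D\le2\lambda_0\le\Lambda .$$
*If $q\ge3$ and $\Delta\ge4NE_D$, then $2\lambda_0=\Lambda$.*

For equal widths, (2.3) gives $\Delta\ge\frac{n^2}{2N(N-1)}-\frac N8$. So for $q\ge3$ the formula is exact as soon as $n\ge4^{D+4}N^6$.

**Corollary 3.4.** *Let all widths equal $n$, and let $\nu=o(n)$. Then $2\lambda(W)/n^2$ tends to a limit $c_N$ as $n\to\infty$, and*
$$c_N=\frac12+\frac1{2N}\Big(\frac{\sqrt q+1}{\sqrt q-1}+o(1)\Big)\qquad(N\to\infty).$$

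*Proof.* Put $L_j=l_j-l_{j+1}+1$. By Theorem 3.2 and (2.3),
$$c_N=\tfrac12+\tfrac12\min\sum_j\omega_j/L_j,$$
over positive integers $L_j$ with $\sum(L_j-1)\le N-1$. We have $(\sum\sqrt{\omega_j})^2=\frac{\sqrt q+1}{\sqrt q-1}$. The Cauchy–Schwarz inequality on the first $\lfloor\sqrt N\rfloor$ terms gives the lower bound. The choice $L_j=1+\lfloor(N-1)(1-q^{-1/2})q^{-j/2}\rfloor$ gives the upper bound. ∎

**Example 3.5.** The first values of $c_N$ are as follows.

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| linear | $3/4$ | $2/3$ | $5/8$ | $3/5$ |
| $q=3$ | $5/6$ | $7/9$ | $13/18$ | $25/36$ |
| $q=2$ | $7/8$ | $13/16$ | $37/48$ | $71/96$ |

**Example 3.6.** For tanh with widths $(n,n,n)$ and large even $n$, Theorem 3.3 gives $2\lambda_0=5n^2/6$. This is not an integer unless $3\mid n$, so in general it is not a codimension. The widths $(n,2n,n)$ give $\Lambda=4n^2/3$, while their permutation $(2n,n,n)$ gives $\Lambda=n^2$.

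**Remark 3.7.** The constants are large and we have not optimized them. We do not determine the multiplicity of the threshold, the exact value for $q=2$, or the learning coefficient when $\nu$ is comparable to $n$.

## 4. Schedules and upper bounds

Fix a schedule $\mathbf l$. For $0\le i\le N$, put $\alpha_i=q^{-j}$, where $j$ is the least index with $l_j\le i$. Put $\alpha_i=0$ if there is no such index. Thus $0=\alpha_0\le\dots\le\alpha_N=1$.

**Proposition 4.1.** *Consider a network without biases. Every neighbourhood of the origin contains, for small $\varepsilon>0$, a set of volume $\gtrsim\varepsilon^{\Lambda(\mathbf l)}$ on which*
$$\sup_{x\in\operatorname{supp}\mu}\|f_w(x)\|\lesssim\varepsilon,\qquad\|A_1\|\lesssim\varepsilon^{\alpha_1}.$$

*Proof.* For $l_{j+1}\le i<l_j$, take $\rho_i$ from a minimizing sequence in (2.1) for $C(l_{j+1}-1,l_j)$. For these $i$ we have $(q-1)\alpha_i=\omega_j$. If $\alpha_i=0$, put $\rho_i=d_i$.

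We choose $A_1,A_2,\dots$ in turn, inside a small fixed ball, so that for $i<N$ the following holds.

$(*)_i$ There is a subspace $V_i$ of dimension $\rho_i$ such that each $h_i(x)$ is the sum of a vector of $V_i$ of norm $O(\varepsilon^{\alpha_i})$ and a vector of norm $O(\varepsilon^{q\alpha_i})$.

Since $\sigma(z)=\sigma'(0)z+O(|z|^q)$, it is enough to arrange this for $z_i$. We use that the $a\times b$ matrices in a ball about $0$ that lie within $\eta$ of a matrix of rank at most $\rho$ have volume $\gtrsim\eta^{(a-\rho)(b-\rho)}$.

If $\alpha_i=0$, impose no condition.

If $\alpha_i=\alpha_{i-1}>0$, require $A_i|_{V_{i-1}}$ to lie within $\varepsilon^{(q-1)\alpha_i}$ of a map of rank at most $\rho_i$. This gives $(*)_i$. The exponent of $\varepsilon$ in the volume is
$$(q-1)\alpha_i(\rho_{i-1}-\rho_i)(d_i-\rho_i).$$

If $\alpha_i>\alpha_{i-1}$, then $\alpha_i\ge q\alpha_{i-1}$. Let $S$ act by $\varepsilon^{\alpha_{i-1}}$ on $V_{i-1}$ and by $\varepsilon^{q\alpha_{i-1}}$ on its orthogonal complement, so that $S^{-1}h_{i-1}$ is bounded. Put $A_i=\varepsilon^{\alpha_i}RS^{-1}$, with $R$ in a small ball. If $i<N$, require also that $R$ lie within $\varepsilon^{(q-1)\alpha_i}$ of a matrix of rank at most $\rho_i$. This gives $(*)_i$ for $i<N$, and $f_w=O(\varepsilon)$ for $i=N$. The exponent is
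$$(q-1)\alpha_{i-1}\rho_{i-1}d_i+(\alpha_i-q\alpha_{i-1})d_{i-1}d_i+(q-1)\alpha_i(d_{i-1}-\rho_i)(d_i-\rho_i),$$
with the last term omitted for $i=N$.

In this sum, the first term is the last summand of (2.1) for the preceding block. The third is the first summand for the following block. The second is the contribution to $\Lambda(\mathbf l)$ of the indices $j$ with $l_j=l_{j+1}=i$. So all the exponents add up to $\Lambda(\mathbf l)$. The subspaces $V_i$ can be chosen measurably, and Fubini's theorem finishes the proof. ∎

*Proof of the upper bounds in Theorems 3.2 and 3.3.* An optimal schedule gives $2\lambda_0\le\Lambda$.

For Theorem 3.2, use the coordinates of §2.3. Consider the $a_l$, together with the weights of the edges that meet a hidden neuron of the narrow network. There are at most $Nn(2\nu+1)$ such coordinates. When they take their values at $w^*$, the difference $f_w-f^*$ is the network without biases formed by the remaining hidden neurons. Its activation has order exactly $q$. Its widths are no larger than the $d_l$, so its minimal cost is at most $\Lambda$.

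Apply Proposition 4.1 to this network, and let the other coordinates vary by $\varepsilon$. We obtain a set of volume $\gtrsim\varepsilon^{\Lambda+Nn(2\nu+1)}$ on which $K\lesssim\varepsilon^2$. ∎

## 5. Jets through one layer

### 5.1. Profiles and generic points

Fix integers $D,\gamma\ge1$, and put $m=D\gamma$ and $\mathcal O=\mathbb C[t]/(t^m)$. Let $F$ be the free $\mathcal O$-module of polynomials in $x$ of degree less than $D$. Let $B\subset F$ be the $\mathbb C$-span of the monomials
$$t^vx^a,\qquad 0<\gamma|a|\le v<m.$$
Then $B$ is closed under multiplication, and its elements are divisible by $t^\gamma$. Every activation therefore acts on $B$.

For a submodule $M\subset F$, put $M_v=M\cap t^vF$. We view $\operatorname{gr}_vM=M_v/M_{v+1}$ as a space of polynomials by taking the coefficient of $t^v$. The *profile* of $M$ is
$$r_M(v)=\dim\operatorname{gr}_vM,\qquad0\le v<m.$$
It counts the Smith exponents of $M$ that are at most $v$. It is also the least number of generators of the image of $M$ in $F/t^{v+1}F$. Hence it is weakly increasing in $v$, and monotone and subadditive in $M$.

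A *weight* is a weakly decreasing function $u:\{0,\dots,m-1\}\to\mathbb Z_{\ge0}$. Put
$$\langle u,M\rangle=\sum_vu(v)r_M(v),\qquad \Xi_u=\bigoplus_{i=1}^{u(0)}(F/t^{m_i}F)^*,\qquad m_i=\#\{v:u(v)\ge i\},$$
with duals taken over $\mathbb C$. Write $\xi\perp M$ if every component of $\xi\in\Xi_u$ vanishes on $M$. These $\xi$ form a subspace of codimension $\langle u,M\rangle$.

We count dimensions by transcendence degrees. For a countable field $\Bbbk\subset\mathbb C$ and a point $a$ of an affine space $X$ defined over $\Bbbk$, put
$$\delta(a/\Bbbk)=\dim X-\operatorname{trdeg}_\Bbbk\Bbbk(a).$$
Then $\delta(a,b/\Bbbk)=\delta(a/\Bbbk)+\delta(b/\Bbbk(a))$. The codimension of a subvariety defined over $\Bbbk$ is the minimum of $\delta$ on its complex points.

### 5.2. The one-layer inequality

The next lemma moves a weight from the output of a layer to its input. Below a level $\beta$, the layer costs about as much as if its input had to vanish. From $\beta$ to a level $\theta\le q\beta$, it behaves linearly. From $\theta$ on, it costs as much as if its output had full rank.

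**Lemma 5.1.** *Let $M\subset B$ have at most $n$ generators. Let $\sigma_1,\dots,\sigma_d$ be activations of order at most $q$, with $d\le n$. Suppose all of these are defined over $\Bbbk$. Let $u$ be a weight, let $z\in M^d$, and put $H(z)=\sum_j\mathcal O\,\sigma_j(z_j)$.*

*Then there are integers $\gamma\le\alpha\le\beta\le m$ and a weight $u'$ such that, with $\theta=(q-2)\alpha+2\beta$,*
$$u'(v)=d\ \ (v<\beta),\qquad u'(v)\le\min(u(v),d)\ \ (v\ge\beta),\qquad u'(v)=0\ \ (v\ge\theta),$$
*and*
$$\delta(z/\Bbbk)+\langle u,H(z)\rangle\ \ge\ \langle u',M\rangle+\sum_v\big(u(v)-u'(v)\big)\big(d-u'(v)\big)-E_D(\beta-\alpha).\tag{5.1}$$

### 5.3. Proof of Lemma 5.1

Write $r=r_M$, and let $T$ be the left side of (5.1).

**Step 1: making the neurons identical.** Choose $\xi\in\Xi_u$ generic over $\Bbbk(z)$ subject to $\xi\perp H(z)$. Then $T=\delta(z,\xi/\Bbbk)$. The point $z_j$ lies on the variety
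$$Y_j=\{y\in M:\xi\perp\mathcal O\,\sigma_j(y)\},$$
which is defined over $\Bbbk(\xi)$. Among the irreducible components of all the $Y_j$, let $Y$ have the largest dimension, and let $\sigma$ be the corresponding activation. Then
$$T\ge\delta(\xi/\Bbbk)+d\operatorname{codim}_MY.\tag{5.2}$$

**Step 2: passing to a coset.** Let $y$ be a generic point of $Y$ over the algebraic closure of $\Bbbk(\xi)$. Let $\alpha$ be its order in $t$, with $\alpha=m$ if $y=0$. Let $e(v)$ be the transcendence degree of $y\bmod M_{v+1}$ over $\Bbbk(\xi,\,y\bmod M_v)$. Then $\sum_v e(v)=\dim Y$, and $e(v)=0$ for $v<\alpha$.

Put $\kappa=\lceil2^D\sqrt{2n}\rceil$, so that $n\kappa\le E_D$. Let $\beta$ be the least $v$ with $e(v)\ge\kappa$, or $m$ if there is none.

Let $Z=y+M_\beta$. We regard $Z$ both as a point of $M_\alpha/M_\beta$ and as an affine space over $\Bbbk'=\Bbbk(Z)$. Let $Y'\subset Y\cap Z$ be the irreducible variety with generic point $y$ over the algebraic closure of $\Bbbk'(\xi)$. Choose independent generic points $y_1,\dots,y_d$ of $Y'$ over that field, and put
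$$\mathbf y=(y_1,\dots,y_d)\in Z^d,\qquad H=\sum_j\mathcal O\,\sigma(y_j),\qquad\rho=r_H.$$

We have
$$\operatorname{codim}_MY=\sum_{v<\beta}(r(v)-e(v))+\operatorname{codim}_ZY'.$$
Computing the transcendence degree of $\Bbbk(\xi,Z)$ in two ways gives
$$\delta(\xi/\Bbbk')-\delta(\xi/\Bbbk)=\operatorname{trdeg}_\Bbbk\Bbbk(Z)-\operatorname{trdeg}_{\Bbbk(\xi)}\Bbbk(\xi,Z)\le\sum_{\alpha\le v<\beta}(r(v)-e(v)).$$
Since $\xi\perp H$, we also have
$$\delta(\xi/\Bbbk')+d\operatorname{codim}_ZY'=\delta(\xi,\mathbf y/\Bbbk')\ge\delta(\mathbf y/\Bbbk')+\langle u,H\rangle.$$
For $\alpha\le v<\beta$, the bounds $r(v)\le n$ and $e(v)<\kappa$ give $(d-1)(r(v)-e(v))\ge d\,r(v)-E_D$. Substituting all this in (5.2),
$$T\ge d\sum_{v<\beta}r(v)-E_D(\beta-\alpha)+\delta(\mathbf y/\Bbbk')+\langle u,H\rangle.\tag{5.3}$$

**Step 3: the linear estimate.** We claim that
$$\delta(\mathbf y/\Bbbk')\ge\sum_{v\ge\beta}(d-\rho(v))\,(r(v)-\rho(v))_+.\tag{5.4}$$
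Let $v_1\le\dots\le v_d$ be the Smith exponents of $H$, padded with the value $m$. Apply Gaussian elimination to the vectors $\sigma(y_j)$, always choosing a pivot of least order. After reordering the $y_j$, this gives
$$\sigma(y_j)\in H^{j-1}+t^{v_j}F,\qquad\text{where }H^{j-1}=\sum_{i<j}\mathcal O\,\sigma(y_i).$$
So $y_j$ lies on the variety $S_j=\{a\in Z:\sigma(a)\in H^{j-1}+t^{v_j}F\}$, which is defined over $\Bbbk'(y_1,\dots,y_{j-1})$.

Suppose that $a,a'\in S_j$ and $a-a'\in M_v$, with $v<v_j$. We have
$$\sigma(a)-\sigma(a')=(a-a')(\sigma'(0)+O(t)).$$
Hence the coefficient of $t^v$ in $a-a'$ lies in $\operatorname{gr}_vH$. So once $a\in S_j$ is known modulo $M_v$, its class modulo $M_{v+1}$ is confined to an affine space of dimension at most $\min(r(v),\rho(v))$. Therefore
$$\operatorname{codim}_ZS_j\ge\sum_{\beta\le v<v_j}(r(v)-\rho(v))_+.$$
Exactly $d-\rho(v)$ indices $j$ have $v_j>v$. Summing over $j$ proves (5.4).

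**Step 4: the nonlinear estimate.** We claim that
$$\rho(v)=d\qquad\text{for }\theta\le v<m.\tag{5.5}$$
We may assume $\theta<m$, so that $\beta<m$. Let $\widetilde H$ be the $\mathcal O$-span of $\sigma(Y')$.

The image of $Y'$ modulo $M_{\beta+1}$ has dimension $e(\beta)\ge\kappa$. By generic smoothness, there is a holomorphic germ $y(s_1,\dots,s_\kappa)$ in $Y'$, with $y(0)=y$, whose derivatives $\partial_iy\in M_\beta$ at $0$ have linearly independent classes $P_i\in\operatorname{gr}_\beta M$. The vector space $\widetilde H$ contains the second derivatives
$$\partial_i\partial_j\,\sigma(y(s))\big|_{s=0}=\sigma''(y)\,\partial_iy\,\partial_jy+\sigma'(y)\,\partial_i\partial_jy.$$
Consequently
$$\sigma''(y)\,\partial_iy\,\partial_jy\in\widetilde H+\sigma'(y)M.\tag{5.6}$$
Let $p\le q$ be the degree of the first nonlinear term of $\sigma$, and let $P\ne0$ be the coefficient of $t^\alpha$ in $y$. The element in (5.6) has order $\theta'=(p-2)\alpha+2\beta\le\theta$. Its leading coefficient is a nonzero multiple of $P^{p-2}P_iP_j$.

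After a linear change of the $s_i$, the $P_i$ have distinct leading monomials, each of degree less than $D$. A monomial of degree less than $2D$ has at most $4^D$ divisors. So the products $P_iP_j$ have at least $\kappa^2/4^D\ge2n$ distinct leading monomials, and they span a space of dimension at least $2n$. The module $\sigma'(y)M$ has at most $n$ generators. By subadditivity,
$$r_{\widetilde H}(\theta')\ge2n-n\ge d.$$

The pivoting of Step 3 selects $d$ elements of $\sigma(Y')$ whose span has profile $\min(d,r_{\widetilde H})$. The profile of any $d$ such elements is bounded by this function. The dimension of the span, which is the sum of its profile, is maximal for a generic $d$-tuple. Hence $\rho=\min(d,r_{\widetilde H})$, and (5.5) follows.

**Step 5: conclusion.** Comparing (2.1) and (2.2) for three widths $(r,d,u)$ gives
$$\min_{0\le\rho\le d}\big[(d-\rho)(r-\rho)_++u\rho\big]=\min_{0\le u'\le\min(u,d)}\big[(u-u')(d-u')+u'r\big].\tag{5.7}$$
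The right side is attained at
$$u'=\min\{u,\ d,\ \lfloor(u+d-r)/2\rfloor_+\}.$$
Use this value at the levels $\beta\le v<\theta$. Put $u'(v)=d$ for $v<\beta$ and $u'(v)=0$ for $v\ge\theta$. Since $u$ decreases and $r$ increases, $u'$ is a weight.

Now insert (5.4) in (5.3). Apply (5.7) for $\beta\le v<\theta$ and (5.5) for $v\ge\theta$. The result is (5.1). ∎

## 6. Lower bounds

### 6.1. Jets with a small first layer

In this subsection there are no biases, and every hidden neuron has its own activation of order at most $q$. Let $\Lambda^*$ be the minimal cost of a schedule with $l_N=1$.

**Proposition 6.1.** *Let $g\in\mathcal O[[x]]^{d_N}$. The set of weights $w$ with entries in $\mathcal O$ such that*
$$A_1\equiv0\bmod t^\gamma,\qquad f_w=g$$
*has codimension at least $m\big(\Lambda-(N-1)E_D\big)$.*

*If $D=q^N$, we may replace $\Lambda$ by $\Lambda^*$. If moreover $q\ge3$ and $\Delta\ge4NE_D$, the codimension is at least $m\Lambda^*$.*

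*Proof.* Let $\Bbbk$ be a countable field of definition, and let $w$ be a point of the set. Put $\Bbbk_l=\Bbbk(A_1,\dots,A_l)$, with $\Bbbk_0=\Bbbk$. Let $M^0\subset B$ be spanned by the $t^\gamma x_i$. For $1\le l<N$, let $M^l\subset B$ be spanned by the entries of $h_l$.

For $1<l<N$, the map $A_l\mapsto z_l\in(M^{l-1})^{d_l}$ is linear and surjective. Hence $\delta(A_l/\Bbbk_{l-1})\ge\delta(z_l/\Bbbk_{l-1})$. For the first layer,
$$\delta(A_1/\Bbbk)=\gamma d_0d_1+\delta(z_1/\Bbbk).$$
The equation $A_Nh_{N-1}=g$ is affine in $A_N$. With the constant weight $u_N=d_N$, it gives
$$\delta(A_N/\Bbbk_{N-1})\ge\langle u_N,M^{N-1}\rangle.$$

Apply Lemma 5.1 to the layers $l=N-1,\dots,1$ in turn. At layer $l$, it takes the weight $u_{l+1}$ and produces a weight $u_l$ and levels $\alpha_l,\beta_l,\theta_l$. Since $\beta_1\ge\gamma$,
$$\gamma d_0d_1+\langle u_1,M^0\rangle=\sum_vd_0u_1(v).$$
With $u_0=0$, the inequalities telescope to
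$$\delta(w/\Bbbk)\ge\int_0^m\Phi(v)\,dv-E_D\sum_{l=1}^{N-1}(\beta_l-\alpha_l),\qquad \Phi=\sum_{l=0}^{N-1}(u_{l+1}-u_l)(d_l-u_l).\tag{6.1}$$
Here functions of $v$ are extended to real $v$ as step functions. Every summand of $\Phi$ is nonnegative.

At level $v$, call a hidden layer $l$ a *sink* if $v<\beta_l$, and a *source* if $v\ge\theta_l$. Layer $N$ is always a sink, and layer $0$ is always a source. Suppose that a source $k$ is followed by a sink $l$, with no source or sink between them. By (2.2), the summands of $\Phi(v)$ with indices $k,\dots,l-1$ add up to at least $C(k,l)$.

Let $\ell(v)$ be the first sink at level $v$. It is weakly increasing in $v$. The layer $k=\ell(v/q)-1$ is a source at level $v$, because either $k=0$ or $\theta_k\le q\beta_k\le v$. Put $\ell'(v)=\ell(v)$ for $v<m/q$, and $\ell'(v)=N$ for $v\ge m/q$. By monotonicity of $C$,
$$\Phi(v)\ge C\big(\ell(v/q)-1,\ell(v)\big)\ge R(v):=C\big(\ell'(v/q)-1,\ell'(v)\big).\tag{6.2}$$

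For $m/q\le v<m$, the sequence $\mathbf l(v)=(\ell'(vq^{-j}))_{j\ge0}$ is a schedule. Cutting $(0,m)$ into geometric intervals gives
$$\int_0^mR(v)\,dv=\int_{m/q}^m\sum_{j\ge0}q^{-j}R(vq^{-j})\,dv=\frac1{1-q^{-1}}\int_{m/q}^m\Lambda(\mathbf l(v))\,dv\ge m\Lambda .$$
If $D=q^N$, then $vq^{-N}<\gamma\le\beta_1$. So each $\mathbf l(v)$ has $l_N=1$, and the bound improves to $m\Lambda^*$. Since $\beta_l-\alpha_l\le m$, this proves the first two assertions.

For the last assertion, choose a hidden layer $i$ that maximizes $\tau=\beta_i-\alpha_i$. We claim that $\Phi\ge R+\Delta$ on each of the intervals
$$J_1=[\theta_i,\min(q\beta_i,m)),\qquad J_2=[m/q,\beta_i).$$

On $J_2$ we have $\ell(v)\le i<N=\ell'(v)$. So the second inequality in (6.2) comes from a strict inclusion of intervals, and it gains at least $\Delta$.

On $J_1$, the layer $i$ is a source and $i\ge\ell(v/q)$. If $i<\ell(v)$, it strictly shortens the interval used in the first inequality of (6.2). If $i>\ell(v)$, there is a second source followed by a sink, which contributes a further $C(0,N)$ at least. In both cases we gain at least $\Delta$.

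If $q\beta_i\le m$, then $|J_1|=(q-2)\tau$. Otherwise $|J_1|+q|J_2|\ge(q-2)\tau$. So for $q\ge3$ one of the two intervals has length at least
$$\frac{q-2}{q+1}\,\tau\ge\frac\tau4.$$
The gain $\Delta\tau/4$ covers the error in (6.1), which is at most $(N-1)E_D\tau$. ∎

### 6.2. Proof of Theorem 3.2

It remains to prove the lower bound. By compactness and Lemma 2.1, it suffices to bound $\operatorname{lct}_p(I)$ from below at each zero $p$ of $K$. By (T2) and §2.3, we may fix the coordinates $a_l$. This puts us in the setting of §6.1, with a polynomial ideal $I$.

Let $w$ be an $\mathcal O$-point at which $I$ vanishes, and put $w'=(t^\gamma A_1,A_2,\dots,A_N)$. Then $f_{w'}(x)=f^*(t^\gamma x)$, so Proposition 6.1 applies to $w'$. Passing from $w$ to $w'$ forgets $\gamma d_0d_1$ complex coordinates. Hence
$$\delta(w/\Bbbk)\ge\delta(w'/\Bbbk)-\gamma d_0d_1.$$
By (T1),
$$\operatorname{lct}(I)\ge\Lambda-(N-1)E_D-n^2/D.$$
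Take $D=\lfloor\frac14\log_2n\rfloor$. Then $D\ge\frac18\log_2n$ and $E_D\le2n^{7/4}$, which gives the stated bound. ∎

### 6.3. Proof of Theorem 3.3

The term $n^2/D$ above is the price of shrinking the first layer, which kept all degrees bounded. At the origin we can remove it with (T3).

Let $D=q^N$, and let $\mathfrak a$ be the ideal of entries of $A_1$. Put $\eta=0$ if $q\ge3$ and $\Delta\ge4NE_D$, and $\eta=(N-1)E_D$ otherwise. The ideal $\mathfrak a^D$ vanishes at an $\mathcal O$-point exactly when $A_1\equiv0\bmod t^\gamma$. So Proposition 6.1 and (T1) give
$$\operatorname{lct}(I+\mathfrak a^D)\ge\Lambda^*-\eta.$$
We may assume that the right side is positive, since otherwise the lower bound to be proved is trivial. Fix $0<c<\Lambda^*-\eta$. By (T3), there are $s,s'\ge0$ with $s+s'=c$ such that $\mathcal J(I^s\mathfrak a^{Ds'})$ is trivial at the origin. By Lemma 2.1, the function
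$$K^{-s/2}\|A_1\|^{-Ds'}\tag{6.3}$$
is integrable near the origin. In particular $2\lambda_0\ge s$.

Let $\mathbf l$ be a schedule with $l_N=1$ and cost $\Lambda^*$. It descends from $N$ to $1$ in $N$ steps, so $l_j=l_{j+1}$ for some $j<N$. Let $\mathbf l'$ be obtained by deleting the term $l_{j+1}$. Let $\mathbf l''$ agree with $\mathbf l$ up to index $j$ and be constant afterwards. Directly from Definition 3.1,
$$q\Lambda^*=\Lambda(\mathbf l')+(q-1)\Lambda(\mathbf l'')\ge\Lambda(\mathbf l')+(q-1)\Lambda.\tag{6.4}$$

We have $l'_{N-1}=1$. So Proposition 4.1, applied to $\mathbf l'$, gives sets of volume $\gtrsim\varepsilon^{\Lambda(\mathbf l')}$ on which $K^{1/2}\lesssim\varepsilon$ and $\|A_1\|^D\lesssim\varepsilon^q$. Integrability of (6.3) then forces
$$s+qs'\le\Lambda(\mathbf l').$$
Therefore
$$(q-1)s=qc-(s+qs')\ge qc-\Lambda(\mathbf l').$$
Let $c$ tend to $\Lambda^*-\eta$ and use (6.4). We obtain
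$$2\lambda_0\ge\Lambda-\frac q{q-1}\,\eta\ge\Lambda-2\eta.$$
Together with the upper bound of Section 4, this proves both assertions. ∎
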